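# Sharp stability criteria for semilinear exterior Dirichlet problems under convergence of Lévy symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klimsiak, Rozkosz and Słomiński proved that solutions of monotone semilinear exterior Dirichlet problems are stable under pointwise convergence of Lévy symbols when the domain is of class $C^0$ and the limiting resolvent is absolutely continuous. We give a necessary and sufficient condition for $L^p$ stability, for every Lévy operator and every bounded open set. The condition holds for all Lévy operators at once on $C^0$ domains, and whenever the complement has positive upper density at each boundary point. For absolutely continuous resolvents we also characterize pointwise, locally uniform and uniform stability. On exterior corkscrew domains we prove a Hölder rate whose exponent does not depend on the operators.

## 1. Introduction

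### 1.1. Setting

Let $D\subset\mathbb R^d$ be nonempty, bounded and open, and let $F=\mathbb R^d\setminus D$. Let $X$ be a Lévy process with $X_0=0$, generator $L$ and symbol $\psi$, so that $\mathbb Ee^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$. All symbols are assumed not identically zero, and $\psi_n\to\psi$ means pointwise convergence. Objects associated with $\psi_n$ carry the index $n$. Condition **(ACP)** says that the resolvent kernel of the limit process $X$ is absolutely continuous.

We study
$$-Lu=f(\cdot,u)\ \text{ in }D,\qquad u=g\ \text{ on }F,$$
where $f(x,y)$ is always nonincreasing in $y$. Define
$$
\begin{aligned}
\tau^x&=\inf\{t\ge0:x+X_t\notin D\},\\
\sigma^x&=\inf\Big\{t\ge0:\int_0^t1_F(x+X_s)\,ds>0\Big\},\\
\bar\tau^x&=\inf\{t\ge0:x+X_t\notin\bar D\}.
\end{aligned}
$$
Then $\tau^x\le\sigma^x\le\bar\tau^x$. For $\lambda\ge0$ put
$$H^\lambda g(x)=\mathbb E\,e^{-\lambda\tau^x}g(x+X_{\tau^x}),\qquad G^\lambda h(x)=\mathbb E\int_0^{\tau^x}e^{-\lambda t}h(x+X_t)\,dt,$$
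and write $H=H^0$, $G=G^0$. As in [KRS], the problem is understood as
$$u=Hg+Gf(\cdot,u).\tag{1.1}$$
A Borel function $u$ is a *solution at $x$* if (1.1) holds, with absolutely convergent integrals, at $x$ and at $G(x,\cdot)$-almost every point. The probabilistic solutions of [KRS] are solutions at every point outside their exceptional set.

We use two classes of data.

* **Continuous data:** $f\in C(\bar D\times\mathbb R)$ and $g\in C_b(F)$. There is then a unique bounded function solving (1.1) everywhere on $\bar D$ (Section 4).
* **$p$-admissible data**, $1\le p<\infty$: $f$ is Borel and continuous in $y$, $f(\cdot,y)\in L^1(D)$ for every $y$, and $f(\cdot,0)\in L^p(D)$. The function $g:F\to\mathbb R$ is Borel, is continuous at each point of $\partial D$, and satisfies
$$H|g|^p\in L^1(D),\qquad \lim_{j\to\infty}\limsup_{n\to\infty}\big\|H_n(|g|^p1_{\{|g|>j\}})\big\|_{L^1(D)}=0.\tag{1.2}$$

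Condition (1.2) is automatic for bounded $g$. For $p$-admissible data, $u$ and $u_n$ denote given solutions at almost every point, as in [KRS]. They are unique a.e. by Lemma 2.4.

### 1.2. Previous results

The best results I know in this generality are those of Klimsiak, Rozkosz and Słomiński [KRS].

* They prove pointwise and $L^p$ stability when $\tau^x=\bar\tau^x$ a.s. for $x$ outside an exceptional set (Theorems 5.1 and 5.4). The functions $g$ and $f-f(\cdot,0)$ must be continuous. They suggest that the exit-time condition is "close to being necessary".
* They verify the condition when $D$ is of class $C^0$ **and** (ACP) holds (Corollaries 5.3 and 5.5). Under the same two assumptions they obtain Mosco convergence of part forms (Theorem 7.12).

Stronger modes of convergence are known for special families, such as symmetric nonlocal-to-local limits on Lipschitz domains [Fo]. For symmetric Lévy forms on $C^0$ domains, a related density theorem without (ACP) is [BGPR, Theorem A.4].

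For Brownian motion, the condition $\tau=\sigma$ is Stroock's *Kac regularity* [St]. See [HZ, BG, Wi] for its relation to Sobolev spaces. The condition $\tau=\bar\tau$ is the probabilistic form of Keldysh's condition for stability under perturbation of the domain [Ke].

### 1.3. New results

Call $D$ **Kac regular for $\psi$** if $\tau^x=\sigma^x$ a.s. for almost every $x\in D$.

**Theorem 1 ($L^p$ stability).** *For any $\psi$, $D$ and $p\in[1,\infty)$, the following are equivalent.*

*(a) $D$ is Kac regular for $\psi$.*

*(b) $u_n\to u$ in $L^p(D)$ for every sequence $\psi_n\to\psi$ and all $p$-admissible data.*

*(c) $G_n1\to G1$ in $L^1(D)$ for the single sequence $\psi_n=n\psi/(n+\psi)$.*

Next, put $S=\{x\in\bar D:\tau^x=\bar\tau^x\text{ a.s.}\}$.

**Theorem 2 (pointwise and uniform stability).**

*(a) For continuous data and any $\psi_n\to\psi$, we have $u_n(x_n)\to u(x)$ whenever $\bar D\ni x_n\to x\in S$. Moreover, $u_n\to u$ uniformly on compact subsets of $S$.*

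*(b) There is a Lebesgue null set $N$, empty under (ACP), such that for each $x\in D\setminus(S\cup N)$ some sequence $\psi_n\to\psi$ satisfies*
$$\liminf_nG_n1(x)\ge\mathbb E\bar\tau^x>G1(x).$$

*(c) Assume (ACP), and consider convergence for all sequences $\psi_n\to\psi$ and all continuous data. Pointwise convergence in $D$, locally uniform convergence in $D$, and the inclusion $D\subset S$ are equivalent. Uniform convergence on $D$ is equivalent to $S=\bar D$.*

Given a countable family of orthonormal frames, a *box* is a rectangular parallelepiped with edges parallel to one of these frames. Its side ratios are unrestricted. A Borel set $E$ is *thick at $z$* if there are boxes $Q_k$ centred at $z$ with
$$\operatorname{diam}Q_k\to0,\qquad \inf_k\frac{|E\cap Q_k|}{|Q_k|}>0.$$
It is *thick along $\partial D$* if, for some countable family of frames, it is thick at every point of $\partial D$. Positive upper Lebesgue density at each boundary point suffices, with no uniformity.

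**Theorem 3 (a geometric criterion for all operators).** *Let $\psi$ be arbitrary.*

*(a) If $F$ is thick along $\partial D$, then $D$ is Kac regular for $\psi$.*

*(b) If $\mathbb R^d\setminus\bar D$ is thick along $\partial D$, then $|D\setminus S|=0$. If (ACP) also holds, then $D\subset S$.*

*(c) Both thickness hypotheses hold for every bounded open set of class $C^0$.*

Thus **(ACP) can be deleted** from the $L^p$ result of [KRS]. For continuous data, convergence also holds almost everywhere without (ACP), and locally uniformly with it. These conclusions extend to domains that are not locally subgraphs, such as the Koch snowflake and all exterior corkscrew domains.

Here $D$ has the *exterior corkscrew property* if there is $c\in(0,1)$ such that $F\cap B(z,r)$ contains a ball of radius $cr$ for all $z\in F$ and $0<r\le1$.

**Theorem 4 (rate).** *Let $D$ have the exterior corkscrew property. There is $\gamma=\gamma(c,d)\in(0,1]$ with the following property; if $D$ is Lipschitz, one can take $\gamma=1$. Let $f$ be locally Lipschitz on $\mathbb R^d\times\mathbb R$, $g\in C_c^\infty(\mathbb R^d)$, $\psi_n\to\psi$ and $m\ge0$. Then, with $C$ independent of $n$,*
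$$\|u_n-u\|_{L^1(D)}\le C\delta_n^{\gamma/(m+\gamma)},\qquad \delta_n=\sup_\xi\frac{|\psi_n(\xi)-\psi(\xi)|}{(1+|\xi|)^m}.$$

For $m>2$ we always have $\delta_n\to0$, because convergent symbols converge locally uniformly and obey a common quadratic bound. I do not claim that the exponent is optimal.

Section 7 treats Mosco convergence. It also shows that the exit-time condition of [KRS] is not necessary for $L^p$ stability, and that positive density cannot be replaced by any density bound tending to zero.

## 2. Preliminaries

Write $T_jy=(-j)\vee(y\wedge j)$. Joint measurability in the starting point and the path refers to the completed product $\sigma$-field.

Let $\zeta$ be the first time at which $|X_t|>R_0:=\operatorname{diam}D+2$. It dominates $\bar\tau^x$ for all $x$. It also dominates the exit times from every subset of the $1$-neighbourhood of $D$. The first bound below is as in [KRS, Section 8].

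**Lemma 2.1.** *If $\psi_n\to\psi$, then $\kappa:=\mathbb E\zeta\vee\sup_n\mathbb E\zeta_n<\infty$. The operators $G$ and $G_n$ have norm at most $\kappa$ on every $L^p(D)$ and for the supremum norm.*

*Proof.* The support of $X_1$ contains some $y\ne0$, so that of $X_k$ contains $ky$. Hence $\mathbb P(|X_t|>2R_0)>2a$ for some $t,a>0$. For large $n$ we then have $\mathbb P(|X^n_t|>2R_0)\ge a$, so $\mathbb P(\zeta_n>kt)\le(1-a)^k$ by independence of increments. The same argument applies separately to $X$ and to each remaining $n$. Finally,
$$|Gh(x)|\le\mathbb E\int_0^\zeta(|h|1_D)(x+X_t)\,dt,$$
and Minkowski's inequality applies. ∎

Call a càdlàg path with finite exit time $t_*$ from $D$ *good* if:

1. for each $t<t_*$, it stays at positive distance from $F$ on $[0,t]$;
2. either it is continuous at $t_*$, or it stays at positive distance from $F$ on $[0,t_*)$.

**Lemma 2.2.** *For each $x\in\bar D$, the path $x+X$ is a.s. good.*

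*Proof.* Let $\theta_k=\inf\{t\ge0:\operatorname{dist}(x+X_t,F)<1/k\}$ and $\theta=\lim\theta_k\le\tau^x$. Quasi-left-continuity [Be, Proposition I.7] gives $X_{\theta_k}\to X_\theta$ a.s. Thus $x+X_\theta\in F$ and $\theta=\tau^x$, which gives property 1. If some $\theta_k$ equals $\tau^x$, the second alternative in property 2 holds. Otherwise $X_{\tau^x-}=\lim X_{\theta_k}=X_{\tau^x}$. ∎

The time $\theta$ is a jointly Borel version of $\tau^x$. In particular $S$ is Borel, and $G^\lambda,H^\lambda$ preserve Borel measurability.

The next lemma is a variant of the continuity results for exit functionals in [BS, HSW, KRS].

**Lemma 2.3.** *Let càdlàg paths $\omega_n$ converge locally uniformly to a good path $\omega$ with $\omega(0)\in\bar D$. Suppose that their exit times from $D$ satisfy $\limsup t_n\le t_*$. Then $t_n\to t_*$ and $\omega_n(t_n)\to\omega(t_*)$. If $\omega(t_*)\notin\bar D$, then $t_*$ is a jump time of $\omega$ and $t_n=t_*$ for large $n$.*

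*Proof.* Property 1 gives $\liminf t_n\ge t_*$. If $\omega$ is continuous at $t_*$, the exit positions converge. Otherwise property 2 gives $t_n\ge t_*$ for large $n$, and right-continuity gives the same conclusion. If $\omega(t_*)\notin\bar D$, we are in this second case, and $\omega_n(t_*)\notin\bar D$ for large $n$. ∎

**Lemma 2.4 (comparison).** *Let $u_i$ be a solution at $x$ with data $(f_i,g_i)$, $i=1,2$. Then*
$$|u_1-u_2|(x)\le H|g_1-g_2|(x)+G|f_1(\cdot,u_2)-f_2(\cdot,u_2)|(x).$$
*In particular, comparison with the zero solution gives*
$$|u|\le H|g|+G|f(\cdot,0)|.\tag{2.1}$$

*Proof.* Put $w=u_1-u_2$, $h=f_1(\cdot,u_1)-f_2(\cdot,u_2)$, $\tau=\tau^x$ and $\eta=(g_1-g_2)(x+X_\tau)$. Take a càdlàg version of
$$Y_t=\mathbb E\Big[\eta+\int_0^\tau h(x+X_s)\,ds\,\Big|\,\mathcal F_t\Big]-\int_0^{t\wedge\tau}h(x+X_s)\,ds.$$
Then $Y_0=w(x)$ and $Y_\tau=\eta$. By the Markov property, $Y_t=w(x+X_t)$ holds $dt\otimes\mathbb P$-a.e. on $\{t<\tau\}$.

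Suppose $w(x)>0$, and let $\theta=\tau\wedge\inf\{t:Y_t\le0\}$. Then $Y_\theta\le|\eta|$. At almost every time before $\theta$, monotonicity gives $h\le f_1(\cdot,u_2)-f_2(\cdot,u_2)$ along the path. Optional stopping gives
$$w(x)=\mathbb E\Big[Y_\theta+\int_0^\theta h(x+X_s)\,ds\Big],$$
and the claim follows. The case $w(x)<0$ is symmetric. ∎

Call $f$ *tame* if it is bounded, Borel, and $\lambda$-Lipschitz in $y$ for some $\lambda>0$.

**Lemma 2.5.** *For tame $f$ and bounded Borel $g$, the map*
$$\Phi w=H^\lambda g+G^\lambda\big(f(\cdot,w)+\lambda w\big)$$
*is a contraction on bounded Borel functions, with constant at most $1-e^{-\lambda\kappa}$. Its fixed point solves (1.1) everywhere.*

*Proof.* By monotonicity, $y\mapsto f(x,y)+\lambda y$ is $\lambda$-Lipschitz. Jensen's inequality gives $\lambda G^\lambda1(x)=1-\mathbb Ee^{-\lambda\tau^x}\le1-e^{-\lambda\kappa}$. The Markov property gives $(I+\lambda G)H^\lambda=H$ and $(I+\lambda G)G^\lambda=G$. Now apply $I+\lambda G$ to $u=\Phi u$. ∎

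## 3. Proof of Theorem 3

The key statement concerns a single deterministic path, so it needs no assumption on $\psi$.

We use the strong density theorem of Saks (see [JMZ]). It says that for a measurable set $A$ and a fixed frame, almost every $x\in A$ satisfies $|A\cap Q|/|Q|\to1$ as the diameter of the box $Q$ centred at $x$ tends to zero. This therefore holds for countably many frames simultaneously.

**Lemma 3.1.** *Fix a countable family of frames, a Borel set $E$ and a càdlàg path $\omega$. For almost every $x\in\mathbb R^d$, the following holds for all $s\ge0$: if $E$ is thick at $x+\omega(s)$, then*
$$\int_0^t1_E(x+\omega(r))\,dr>0\quad\text{for every }t>s.$$

*Proof.* Fix a rational $t>0$ and let
$$A=\Big\{x:\int_0^t1_E(x+\omega(r))\,dr=0\Big\}.$$
By Fubini's theorem, $|A\cap(E-\omega(s))|=0$ for almost every $s<t$. The set $\{y:|A\cap(E-y)|=0\}$ is closed, because translation is continuous in $L^1_{\rm loc}$. Right-continuity of $\omega$ therefore gives
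$$|A\cap(E-\omega(s))|=0\quad\text{for every }s<t.$$

Let $x$ be a strong density point of $A$ in all the frames. For every $s<t$ and boxes $Q$ centred at $x$,
$$\frac{|(E-\omega(s))\cap Q|}{|Q|}\le\frac{|Q\setminus A|}{|Q|}\longrightarrow0\qquad(\operatorname{diam}Q\to0).$$
So $E$ is not thick at $x+\omega(s)$ for any $s<t$. The exceptional null subset of $A$ does not depend on $s$. Taking the union of these null sets over rational $t$ proves the lemma. ∎

*Proof of (a).* The set $E=F$ is thick at every point of $F$. By Lemma 3.1, each path satisfies $\sigma^x\le\tau^x$ for almost every $x$. Apply Fubini's theorem.

*Proof of (b).* The set $E=\mathbb R^d\setminus\bar D$ is thick at every point of $F$. The same argument gives $\bar\tau^x\le\tau^x$ a.s. for almost every $x$, so $|D\setminus S|=0$.

For any $x\in D$, the Markov property gives
$$\mathbb P(\tau^x<\bar\tau^x)\le\mathbb P(\tau^x\le t)+\mathbb P(x+X_t\in D\setminus S).$$
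Under (ACP), the last term vanishes for almost every $t$. Let $t\downarrow0$ through such values.

*Proof of (c).* Cover $\partial D$ by finitely many charts in which $D=\{x_d<\varphi(x')\}$ with $\varphi$ continuous, and use their frames. Let $z=(z',\varphi(z'))$. For small $h>0$, choose $0<\delta\le h$ such that $|\varphi-\varphi(z')|<h/2$ on $z'+[-\delta,\delta]^{d-1}$. The top quarter of the box $z+[-\delta,\delta]^{d-1}\times[-h,h]$ then lies outside $\bar D$. ∎

## 4. Sufficiency in Theorems 1 and 2

Fix $\psi_n\to\psi$. We treat two settings together. In each, $w_n\rightsquigarrow w$ denotes a mode of convergence of uniformly bounded Borel functions.

* **(M)** $D$ is Kac regular, and $g$ is bounded, Borel and continuous at each point of $\partial D$. Here $w_n\rightsquigarrow w$ means convergence in $L^1(D)$.
* **(C)** $g\in C_b(F)$. Here $w_n\rightsquigarrow w$ means $w_n(x_n)\to w(x)$ whenever $\bar D\ni x_n\to x\in S$.

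**Proposition 4.1.** *In either setting, if $\lambda>0$ and $h_n\rightsquigarrow h$, then $H_n^\lambda g\rightsquigarrow H^\lambda g$ and $G_n^\lambda h_n\rightsquigarrow G^\lambda h$.*

*Proof.* Since $X_1^n\to X_1$ in law, Skorokhod's approximation theorem for Lévy processes [Ka, Theorem 15.17] gives a coupling with $\sup_{s\le t}|X^n_s-X_s|\to0$ in probability for every $t$. It is enough to prove the assertion along a further subsequence of any subsequence. So we may assume that $X^n\to X$ locally uniformly a.s.

*Setting (C).* Let $x_n\to x\in S$. If $x+X_t\notin\bar D$, then $x_n+X_t^n\notin\bar D$ for large $n$. Hence $\limsup\tau_n^{x_n}\le\bar\tau^x=\tau^x$ a.s. By Lemmas 2.2 and 2.3, exit times and exit positions converge a.s. This proves the assertion for $H^\lambda$.

For fixed $t$, apply the Markov property to $\mathbb P(t<\tau^x<\bar\tau^x)=0$. It shows that $x+X_t\in S$ a.s. on $\{t<\tau^x\}$. Therefore
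$$1_{\{t<\tau_n^{x_n}\}}h_n(x_n+X_t^n)\to1_{\{t<\tau^x\}}h(x+X_t)\qquad dt\otimes\mathbb P\text{-a.e.}$$
Dominated convergence proves the assertion for $G^\lambda$.

*Setting (M).* Extend $g$ by zero to $D$, and extend $h_n,h$ by zero off $D$. If $\phi$ is bounded and Borel and random vectors $Y_n$ converge a.s. to $Y$, continuity of translation gives
$$\mathbb E\int_D|\phi(x+Y_n)-\phi(x+Y)|\,dx\to0.\tag{4.1}$$
Let $J_1,J_2,\dots$ be finite random times that include all jump times of $X$. By (4.1) and a diagonal argument, we can pass to a subsequence along which, $dx\otimes\mathbb P$-a.e.,
$$\int_0^t1_F(x+X_s^n)\,ds\to\int_0^t1_F(x+X_s)\,ds\quad\text{for all rational }t>0,\tag{4.2}$$
$$g(x+X^n_{J_i})\to g(x+X_{J_i})\quad\text{for all }i.\tag{4.3}$$

For rational $t>\sigma^x$, the limit in (4.2) is positive, so $\tau_n^x\le t$ for large $n$. Thus $\limsup\tau_n^x\le\sigma^x=\tau^x$ almost everywhere. By Lemma 2.3, exit times and exit positions converge.

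If $x+X_{\tau^x}\in\partial D$, continuity of $g$ at that point gives
$$g(x+X^n_{\tau_n^x})\to g(x+X_{\tau^x}).$$
Otherwise, for some $i$, we have $\tau_n^x=\tau^x=J_i$ for all large $n$, and (4.3) gives the same conclusion. Hence $H_n^\lambda g\to H^\lambda g$ in $L^1(D)$.

Finally, for each $t$, (4.1) gives
$$\mathbb E\int_D|h_n(x+X_t^n)-h(x+X_t)|\,dx\le\|h_n-h\|_1+o(1).$$
Together with convergence of the exit times, this proves $G_n^\lambda h_n\to G^\lambda h$ in $L^1(D)$. ∎

**Corollary 4.2.** *Let $f$ be tame, and also jointly continuous in setting (C). Then $u_n\rightsquigarrow u$.*

*Proof.* The relation $w_n\rightsquigarrow w$ implies $f(\cdot,w_n)+\lambda w_n\rightsquigarrow f(\cdot,w)+\lambda w$. By induction, $\Phi_n^k0\rightsquigarrow\Phi^k0$ for every $k$. By Lemma 2.5, these iterates converge to $u_n$ and $u$ as $k\to\infty$, uniformly in $x$ and $n$. ∎

**Proof of Theorem 2(a).** Put $R=\|g\|_\infty+\kappa(\|f(\cdot,0)\|_\infty+1)$ and
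$$f^j(x,y)=j\int_y^{y+1/j}f(x,T_Rs)\,ds.$$
These functions are tame and continuous, and $\eta_j:=\sup_{\bar D\times[-R,R]}|f^j-f|\to0$.

For large $j$, the corresponding solutions $u^j_n,u^j$ are bounded by $R$, by (2.1). Lemma 2.4 gives $\|u_n^j-u_n^i\|_\infty\le\kappa(\eta_i+\eta_j)$, and likewise for $u^j$. So they converge as $j\to\infty$, uniformly in $x$ and $n$, to solutions $u_n,u$ for $f$. These are unique by Lemma 2.4. Corollary 4.2 now yields $u_n\rightsquigarrow u$ in setting (C).

Applying this to the constant sequence $\psi_n=\psi$ shows that $u$ is continuous at each point of $S$. Uniform convergence on compact subsets of $S$ follows by a subsequence argument. ∎

*Remark.* Suppose $g\in C(F)$ is unbounded, $u_n,u$ are solutions at $x\in S$, and $g$ is uniformly integrable for the measures $H_n(x,\cdot)$. Comparison with the data $T_jg$ still gives $u_n(x)\to u(x)$. This recovers [KRS, Theorem 5.1].

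**Proof of Theorem 1, (a)⇒(b).** Put $f_0=f(\cdot,0)$, $\phi=f-f_0$ and
$$\phi^k(x,y)=k\int_y^{y+1/k}T_k\phi(x,s)\,ds.$$
For each $R$, we have $\sup_{|y|\le R}|\phi^k-\phi|\to0$ pointwise in $x$. By monotonicity, this supremum is dominated by the integrable function $2|\phi(\cdot,R+1)|+2|\phi(\cdot,-R-1)|$. So it also tends to zero in $L^1(D)$.

Let $R_j=(1+\kappa)j$. We can therefore choose $k(j)$ so that the tame functions
$$f^j(x,y)=\phi^{k(j)}(x,y)-\phi^{k(j)}(x,0)+T_jf_0(x)$$
satisfy $e_j:=\sup_{|y|\le R_j}|f^j-f|\to0$ in $L^1(D)$.

The solutions $u_n^j,u^j$ with data $(f^j,T_jg)$ are bounded by $R_j$, by (2.1). Lemmas 2.1 and 2.4 give
$$\|u_n-u_n^j\|_1\le\big\|H_n|g-T_jg|\big\|_1+\kappa\|e_j\|_1,$$
and the analogous bound for $u-u^j$. For fixed $j$, Corollary 4.2 gives $u_n^j\to u^j$ in $L^1(D)$. By (1.2), $u_n\to u$ in $L^1(D)$.

For $p>1$, (2.1) gives $|u_n|\le R_j+r_{n,j}$, where
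$$r_{n,j}=H_n(|g|1_{\{|g|>j\}})+G_n(|f_0|1_{\{|f_0|>j\}}).$$
By Jensen's inequality, (1.2) and Lemma 2.1, $\lim_j\limsup_n\|r_{n,j}\|_p=0$. Similarly $|u|\le R_j+r_j$ with $\|r_j\|_p\to0$. Now
$$|u_n-u|\le\min\{|u_n-u|,2R_j\}+r_{n,j}+r_j.$$
For fixed $j$ the first term tends to zero in $L^p$. Let $n\to\infty$ and then $j\to\infty$. ∎

## 5. Necessity in Theorems 1 and 2

Let $\Gamma_0=0$, and let $\Gamma_1<\Gamma_2<\cdots$ be the arrival times of a Poisson process of rate $n$, independent of $X$. Then $(X_{\Gamma_k})$ is a random walk whose step law $\mu_n$ has characteristic function $n/(n+\psi)$.

For fixed $x$ and Borel $B$, put $q_0(B)=1$ and $q_k(B)=\mathbb P(x+X_{\Gamma_j}\in B,\ 1\le j\le k)$. Then
$$\frac1n\sum_{k\ge0}q_k(B)=\mathbb E\int_0^\infty\exp\Big(-n\int_0^t1_{B^c}(x+X_s)\,ds\Big)dt.\tag{5.1}$$
Indeed, both sides are the mean of the first arrival time at which $x+X\notin B$. The left side comes from summing the waiting times, and the right side from conditioning on $X$.

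**Proof of Theorem 1, (b)⇒(c)⇒(a).** For the first implication take $f=1$ and $g=0$.

For the second, $n\psi/(n+\psi)$ is the symbol of the compound Poisson process with rate $n$ and jump law $\mu_n$. By (5.1), for $x\in D$,
$$G_n1(x)=\frac1n\sum_{k\ge0}q_k(D)\ge\mathbb E\sigma^x\ge\mathbb E\tau^x=G1(x).$$
Thus (c) forces $\sigma^x=\tau^x$ a.s. for almost every $x$. ∎

For Theorem 2 we need random walks that stay in $D$ for about as long as $X$ stays in $\bar D$. The difficulty is that $\partial D$ may have positive measure, and there are many more partial sums than possible steps.

Let $Z$ be the set of Lebesgue density points of $\bar D$. Then $D\subset Z\subset\bar D$ and $|\bar D\setminus Z|=0$. For fixed $x$, $y\in(\mathbb R^d)^M$ and $I\subset\{1,\dots,M\}$, write $s_I(y)=x+\sum_{i\in I}y_i$.

**Lemma 5.1.** *Let $\mathcal I$ be a family of nonempty subsets of $\{1,\dots,M\}$ with $s_I(y)\in Z$ for all $I\in\mathcal I$. Then there are $y'$ arbitrarily close to $y$ with $s_I(y')\in D$ for all $I\in\mathcal I$.*

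*Proof.* Fix $I\in\mathcal I$. It suffices to find an arbitrarily small perturbation that puts $s_I$ in $D$ and keeps every other $s_J$, $J\in\mathcal I$, in $Z$. Since $D$ is open, we can then treat the members of $\mathcal I$ one after another.

Let $W$ be uniformly distributed on the unit ball of the subspace $V=\{v:\sum_{i\in I}v_i=0\}$. For $J\in\mathcal I\setminus\{I\}$, the vectors $1_I,1_J\in\mathbb R^M$ are linearly independent. Hence $v\mapsto\sum_{j\in J}v_j$ maps $V$ onto $\mathbb R^d$, and $\sum_{j\in J}W_j$ has a bounded, compactly supported density.

Since $s_I(y)\in\bar D$, for each $\varepsilon>0$ there is $a$ with $|a|\le\varepsilon$ and $s_I(y+a)\in D$. Put $y'=y+a+\varepsilon W$. Then $s_I(y')\in D$, and for every other $J\in\mathcal I$,
$$\mathbb P(s_J(y')\notin Z)\le C\varepsilon^{-d}\,|B(s_J(y),C\varepsilon)\setminus\bar D|\longrightarrow0\quad(\varepsilon\to0).$$
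For small $\varepsilon$, a union bound gives a suitable realization. ∎

Define
$$N=\Big\{x\in\bar D:\mathbb E\int_0^\infty1_{\bar D\setminus Z}(x+X_t)\,dt>0\Big\}.$$
This set is null by Fubini's theorem, and it is empty under (ACP).

**Proposition 5.2.** *For $x\in\bar D\setminus N$ there are compound Poisson symbols $\psi_n\to\psi$, of rate $n$, and neighbourhoods $V_n$ of $x$ such that*
$$G_n1\ge\mathbb E\bar\tau^x-2/n\quad\text{on }V_n\cap D.$$

*Proof.* Fix $n$. Since $x\notin N$ and each $\Gamma_j$, $j\ge1$, has a density, $q_k:=q_k(Z)$ equals $q_k(\bar D)$. By (5.1), there is $K\ge1$ with
$$\frac1n\sum_{k=0}^Kq_k\ge\mathbb E\bar\tau^x-\frac1n.$$

Sample $y_1,\dots,y_M$ independently from $\mu_n$. Let $p_k$ be $M^{-k}$ times the number of tuples $(i_1,\dots,i_k)$ of distinct indices such that
$$x+y_{i_1}+\dots+y_{i_j}\in Z\quad\text{for }1\le j\le k.$$
As $M\to\infty$, the mean of $p_k$ tends to $q_k$. Its variance is $O(1/M)$, since disjoint tuples give independent events. Also, the empirical measures converge weakly a.s., so their characteristic functions converge locally uniformly. Hence, for some $M$ and some realization,
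$$p_k\ge q_k-\frac1K\quad(1\le k\le K),\qquad \sup_{|\xi|\le n}\Big|\frac1M\sum_{l=1}^Me^{i\xi\cdot y_l}-\frac n{n+\psi(\xi)}\Big|<n^{-2}.$$

Apply Lemma 5.1 to all nonempty $I$ with $s_I(y)\in Z$, taking $y'$ so close to $y$ that the last inequality persists. Set
$$\psi_n(\xi)=\frac nM\sum_{l=1}^M(1-e^{i\xi\cdot y_l'}).$$
Then $|\psi_n-n\psi/(n+\psi)|\le1/n$ on $\{|\xi|\le n\}$, so $\psi_n\to\psi$.

Start the associated walk at any point of $D$ sufficiently close to $x$. Since $D$ is open, every tuple counted by $p_k$ keeps it in $D$ for $k$ steps. Its mean exit time is therefore at least
$$\frac1n\Big(1+\sum_{k=1}^Kp_k\Big)\ge\mathbb E\bar\tau^x-\frac2n.\qquad∎$$

**Proof of Theorem 2(b) and (c).** Part (b) follows from Proposition 5.2. Parts (a) and (b) give all of (c), except that uniform stability forces $\partial D\subset S$.

Assume (ACP) and let $z\in\partial D\setminus S$, so that $\mathbb E\bar\tau^z>0$. Take $\psi_n,V_n$ from Proposition 5.2 for the point $z$. Choose $x_n\in V_n\cap D$ with $|x_n-z|\le n^{-3}$. Then $\liminf G_n1(x_n)>0$.

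The symbols
$$\psi_n'(\xi)=\psi_n(\xi)+n^2\big(1-e^{i\xi\cdot(z-x_n)}\big)$$
also converge to $\psi$. Started at $x_n$, the corresponding process makes its first jump after mean time $1/(n+n^2)$. That jump lands at $z\notin D$ with probability at least $n/(n+1)$. By Lemma 2.1,
$$G_n'1(x_n)\le\frac1{n+n^2}+\frac C{n+1}\to0.$$
So $G_n1$ and $G_n'1$ cannot both converge uniformly on $D$ to $G1$. ∎

## 6. Proof of Theorem 4

Let $0<\varepsilon\le1$ and $U=\{x:\operatorname{dist}(x,D)<\varepsilon\}$. Write $G_V$ for the Green operator of an open set $V$, so that $G_Vh=0$ off $V$. In this section norms are over $\mathbb R^d$, and constants do not depend on $n$ or $\varepsilon$. The lemmas of Section 2 apply to $U$ with the same $\kappa$.

**Lemma 6.1.** *Uniformly over compact sets $K\ni0$, the set*
$$W=\{x:x+K\subset U,\ x+K\not\subset D\}$$
*satisfies $|W|\le C\varepsilon^\gamma$.*

*Proof.* We use the standard porosity argument. Note that $W\subset U$. Let $x\in W$, and pick $k\in K$ with $x+k\in F$. For $2\varepsilon/c\le r\le1$, choose a ball $B(z',cr)\subset F\cap B(x+k,r)$. Then $B(z',cr/2)$ misses $U$. So $B(z'-k,cr/2)$ lies in $B(x,r)$ and misses $W$.

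It follows that every cube of side $\ell\in[8\varepsilon/c,1]$ contains a ball of radius $c\ell/8$ missing $W$. Indeed, either the concentric ball of radius $\ell/4$ misses $W$, or we apply the preceding paragraph at a point of $W$ in that ball, with $r=\ell/4$.

Fix an integer $b\ge16\sqrt d/c$. At least one of the $b^d$ congruent subcubes of such a cube then misses $W$. Iterating from unit cubes gives the claim with $\gamma=-\log_b(1-b^{-d})$.

If $D$ is Lipschitz, $F$ is a finite union of closed sets $F_i$ for which there are unit vectors $e_i$ and constants $a,r_0>0$ with
$$\operatorname{dist}(z+se_i,D)\ge as\qquad(z\in F_i,\ 0<s\le r_0).$$
The sets $W_i=W\cap(F_i-K)$ cover $W$. If $x\in W_i$, then $x+se_i\notin W$ for $\varepsilon/a\le s\le r_0$. So each segment of length $r_0$ parallel to $e_i$ meets $W_i$ in a set of diameter at most $\varepsilon/a$. Fubini's theorem gives $|W_i|\le C\varepsilon$. ∎

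Taking $K=\{0\}$ gives $|U\setminus D|\le C\varepsilon^\gamma$. Next take $K=\overline{X([0,t])}$, and let $\tau_U^x$ be the exit time from $U$. Using Lemma 2.2 for $U$, we obtain
$$\int(G_U1-G_D1)\,dx=\mathbb E\int_0^\zeta|\{x:\tau^x\le t<\tau_U^x\}|\,dt\le C\varepsilon^\gamma.$$
For $|y|<\varepsilon$ we have $D-y\subset U$ and $\int G_{D-y}1=\int G_D1$. Hence, for bounded Borel $h$,
$$\|G_Uh-G_{D-y}h\|_1\le C\varepsilon^\gamma\sup_U|h|\qquad(|y|<\varepsilon).\tag{6.1}$$
The same bound holds for every $L_n$.

**Step 1: translations.** Put $v=u-g$, which vanishes on $F$. Dynkin's formula gives $Hg=g+GLg$. Hence $v=G_D\tilde f(\cdot,v)$, where
$$\tilde f(x,s)=f(x,T_Rs+g(x))+Lg(x),\qquad R=\sup|v|.$$
This function is tame on $U$ and Lipschitz in both variables, with constants independent of $\varepsilon$. Let $v_U$ solve $v_U=G_U\tilde f(\cdot,v_U)$.

For $|y|<\varepsilon$, the translate $v^y=v(\cdot+y)$ satisfies $v^y=G_{D-y}\tilde f(\cdot+y,v^y)$. By (6.1), the function $w=G_U\tilde f(\cdot,v^y)$ satisfies $\|w-v^y\|_1\le C\varepsilon^\gamma$. Lemma 2.4 on $U$ gives
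$$|v_U-w|\le G_U|\tilde f(\cdot,w)-\tilde f(\cdot,v^y)|.$$
Thus $\|v_U-v^y\|_1\le C\varepsilon^\gamma$. Using this also for $y=0$, we get $\|v^y-v\|_1\le C\varepsilon^\gamma$.

Since $|(D-y)\triangle D|\le2|U\setminus D|$, the bounded function $h=1_D\tilde f(\cdot,v)$ satisfies
$$\|h(\cdot+y)-h\|_1\le C\varepsilon^\gamma\qquad(|y|<\varepsilon).\tag{6.2}$$

**Step 2: the linear estimate.** We mollify a subsolution, in the spirit of Krylov [Kr]. Let $k$ be $h^+$ or $h^-$; it also satisfies (6.2). Let $A,B$ be the operators $L,L_n$ in either order, with Green operators $G^A_V,G^B_V$. Put $w=G_D^Ak\ge0$.

Fix a smooth probability density $\rho$ with compact support in the open unit ball. A subscript $\varepsilon$ denotes convolution with $\varepsilon^{-d}\rho(\cdot/\varepsilon)$. Since $w(\cdot+y)=G^A_{D-y}[k(\cdot+y)]$, (6.1) and (6.2) give
$$\|w_\varepsilon-w\|_1+\|G_U^Bk_\varepsilon-G_D^Bk\|_1\le C\varepsilon^\gamma.\tag{6.3}$$

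Let $X^A$ be the process generated by $A$. The Markov property and positivity give, for every $x\in\mathbb R^d$,
$$w(x)\le\mathbb E\int_0^tk(x+X_s^A)\,ds+\mathbb Ew(x+X_t^A).$$
Convolving, dividing by $t$ and letting $t\downarrow0$ gives $-Aw_\varepsilon\le k_\varepsilon$. Since $w_\varepsilon\in C_c^\infty(U)$, Dynkin's formula yields
$$w_\varepsilon=G_U^B(-Bw_\varepsilon)\le G_U^Bk_\varepsilon+G_U^B|(A-B)w_\varepsilon|.$$
By Plancherel's theorem,
$$\|(A-B)w_\varepsilon\|_2\le C\delta_n\sup_\xi\big[(1+|\xi|)^m|\hat\rho(\varepsilon\xi)|\big]\,\|w\|_2\le C\delta_n\varepsilon^{-m}.$$
With (6.3) and Lemma 2.1, this bounds $\|(G_D^Ak-G_D^Bk)^+\|_1$ by $C(\varepsilon^\gamma+\delta_n\varepsilon^{-m})$. Exchanging $A$ and $B$, we conclude that
$$\|G_nh-Gh\|_1\le C(\varepsilon^\gamma+\delta_n\varepsilon^{-m}).\tag{6.4}$$

**Step 3: conclusion.** The functions $w_n=H_ng+G_nf(\cdot,u)$ are uniformly bounded. By Lemma 2.4,
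$$|u_n-w_n|\le G_n|f(\cdot,w_n)-f(\cdot,u)|,$$
so $\|u_n-u\|_1\le C\|w_n-u\|_1$. Dynkin's formula gives
$$w_n-u=(G_n-G)h+G_n(L_n-L)g,$$
and $\|(L_n-L)g\|_2\le C\delta_n$ by Plancherel's theorem. If $0<\delta_n\le1$, apply (6.4) with $\varepsilon=\delta_n^{1/(m+\gamma)}$. The cases $\delta_n=0$ and $\delta_n>1$ follow from uniqueness and uniform boundedness, respectively. ∎

## 7. Mosco convergence and examples

For real $\psi$, let $\mathcal E(v)=\int\psi|\hat v|^2$, with its natural domain $\mathcal F\subset L^2(\mathbb R^d)$. Its part $\mathcal E^D$ on $D$ is the closure of its restriction to $C_c^\infty(D)$, and has resolvent $G^\lambda$ [FOT, Section 4.4]. Mosco convergence is equivalent to strong convergence of resolvents [Mo, Theorem 2.4.1].

**Corollary 7.1.** *The part forms converge in Mosco's sense for every real sequence $\psi_n\to\psi$ if and only if $D$ is Kac regular for $\psi$. In that case, $C_c^\infty(D)$ is dense in $\{v\in\mathcal F:v=0\text{ a.e. on }F\}$. Both conclusions hold for every real $\psi$ if $F$ is thick along $\partial D$.*

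*Proof.* Sufficiency follows from Proposition 4.1, density of bounded functions in $L^2(D)$, and Lemma 2.1.

For necessity, take $\psi_n=n\psi/(n+\psi)$. The series $G_n1=\sum_{k\ge1}(G_n^1)^k1$ converges uniformly in $x$ and $n$, because $G_n^11\le1-e^{-\kappa}$. So resolvent convergence implies Theorem 1(c).

For the density statement, use the same sequence. Its symbols are bounded and satisfy $\psi_n\le\psi$, so its part forms have domain $L^2(D)$. If $v\in\mathcal F$ vanishes a.e. on $F$, the Mosco lower bound gives $\mathcal E^D(v)\le\liminf\mathcal E_n^D(v)\le\mathcal E(v)<\infty$. Thus $v$ lies in the closure of $C_c^\infty(D)$. The last assertion follows from Theorem 3(a). ∎

This extends [KRS, Theorem 7.12]. It also extends the density theorem of [BGPR] to bounded sets without continuous boundary.

**Example 7.2 (without (ACP), convergence can fail at some points).** Let $D=(0,2)$, and let $X$ be a unit-rate Poisson process. Put $X^n=(1-1/n)X$ for $n\ge2$. Then $G1(1)=1$, whereas $G_n1(1)=2$.

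**Example 7.3 (the two criteria differ).** Let $K\subset[0,1]$ be the Smith–Volterra–Cantor set of measure $1/2$, and let $D=(-1,2)\setminus K$. The set $K$ fills at least half of each interval retained in its construction, so it has positive upper density at each of its points. By Theorems 1 and 3, $L^p$ stability holds for every Lévy operator.

However, $\bar D=[-1,2]$, so for Brownian motion $S\cap D=\emptyset$. The exit-time hypothesis of [KRS] therefore fails at every point of $D$. By Theorem 2(b), at each point of $D$ pointwise convergence fails for some sequence of symbols.

**Example 7.4 (no vanishing density bound suffices).** Let $\vartheta:(0,1]\to(0,1]$ be nondecreasing with $\vartheta(0+)=0$. We construct $D\subset\mathbb R^2$ such that
$$|B(z,r)\setminus\bar D|\ge c\,\vartheta(r)r^2\quad\text{for all }z\in\partial D\text{ and small }r,$$
but $L^p$ stability fails for $L=\partial_1^2$.

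Choose reciprocals of integers $1/4\ge r_0>r_1>\cdots$ with $\vartheta(4r_{j-1})\le4^{-j}$. For $j\ge1$ set
$$I_j=\bigcup_{k\in\mathbb Z}[kr_j,(k+4^{-j})r_j],\qquad E_j=[0,r_{j-1}]\times I_j.$$
The set $E=(\{0\}\times\mathbb R)\cup\bigcup_jE_j$ is closed. Let $D=(-1,1)^2\setminus E$.

The density bound is clear on the boundary of the square. Let $z\in E$ and $4r_i<r\le4r_{i-1}$.

* If $z_1\le r/4$, then $|B(z,r)\cap E_i|\ge c4^{-i}r^2\ge c\vartheta(r)r^2$.
* If $z_1>r/4$, then $z\in E_j$ for some $j$ with $r<4r_{j-1}$. Hence $|B(z,r)\cap E_j|\ge c4^{-j}r^2\ge c\vartheta(r)r^2$.

The interiors of the sets $E_j$ miss $\bar D$, so the bound follows.

At least two thirds of the heights in $(-1,1)$ lie in no $I_j$. At these heights the horizontal section of $D$ is $(-1,1)\setminus\{0\}$. Horizontal Brownian motion exits this section at $0$ with positive probability, and spends zero time there. So $D$ is not Kac regular, and $L^p$ stability fails by Theorem 1.
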